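# Trace Inclusion for One-Counter Nets of Bounded Ambiguity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A one-counter net (OCN) is a finite automaton with a counter that must stay non-negative and has no zero-test. Trace inclusion between OCN is undecidable, but Hofman and Totzke proved it NL-complete when the right-hand net is deterministic. We determine how the complexity depends on the ambiguity of that net.

First, for every fixed $k$, trace inclusion in a $k$-ambiguous OCN is NL-complete. This holds with binary initial counter-values and with zero-tests on the left. With accepting states the problem is in P, where the previous upper bound was Ackermannian. Secondly, both problems are PSPACE-complete if $k$ is given in unary, coNEXPTIME-complete for finitely ambiguous nets, and undecidable for linearly ambiguous nets.

## 1 Introduction

To check that a system meets a specification, one often asks whether each of its behaviours is also a behaviour of the specification. Much of the difficulty comes from nondeterminism in the specification, because a counterexample has to defeat all its runs at once. The number of accepting runs on a word, called the *ambiguity*, is therefore a natural parameter. For finite automata, inclusion is PSPACE-complete in general, but takes polynomial time when the ambiguity is bounded by a constant [19].

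We study this parameter for one-counter nets, the one-dimensional vector addition systems with states (VASS). Here each run carries its own counter-value, so even bounded ambiguity leads to a problem about several unbounded counters.

*Related work.* Inclusion is undecidable for deterministic one-counter automata with zero-tests [20] and for nondeterministic OCN [12]. Hofman and Totzke [13] show that trace inclusion of an OCN in a deterministic OCN is NL-complete, with initial values in binary. They also indicate an extension to zero-tests on one side. Inclusion is decidable for history-deterministic OCN as well [17].

The closest result beyond determinism is due to Czerwiński and Hofman [7]. They decide inclusion of a VASS in a $k$-ambiguous VASS in Ackermannian time, which is optimal in unbounded dimension. We know of no better bound stated for OCN, even for $k=1$ with accepting states. The special case of universality for unambiguous OCN is in $\mathrm{NC}^2$ [6]; see [2] for variants.

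Our arguments involve one non-negative counter together with several integer counters. Reachability in such systems is in NP, and in NL if the number of counters is fixed and the input is unary [5]. Both bounds rest on the analysis of Parikh images by Atig et al. [4].

*Our contribution.* We obtain the following classification. Initial values are in binary. The upper bounds allow zero-tests on the left, and the lower bounds do not use them.

| Right-hand process | Trace inclusion | Language inclusion |
|---|---|---|
| $k$-ambiguous, $k$ fixed | NL-complete | in P |
| $k$-ambiguous, $k$ given in unary | PSPACE-complete | PSPACE-complete |
| finitely ambiguous | coNEXPTIME-complete | coNEXPTIME-complete |
| linearly ambiguous | undecidable | undecidable |

The NL theorem of [13] is contained in the case $k=1$ of the first entry.

With accepting states, a counterexample must exhaust the counter on some accepting paths, and there must be *no other* accepting paths. We express the first condition by counting and the second by linear algebra. Our main tool, Theorem 2, simplifies counterexamples while preserving both conditions. For finite ambiguity we also need to bound the number of paths on which the counter becomes large (Lemma 5).

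## 2 Background

**Definition (One-Counter Nets).** An OCN is a tuple $(Q,\mathit{Act},\delta,F)$ with finitely many states $Q$ and actions $\mathit{Act}$, accepting states $F\subseteq Q$, and transitions $\delta\subseteq Q\times \mathit{Act}\times\{-1,0,1\}\times Q$. A *path* is a sequence of consecutive transitions. Its *effect* is the sum of its counter updates, and it is *accepting* if it ends in $F$.

A *process* $qn$ consists of a state $q$ and a value $n\in\mathbb N$. A path from $q$ is a *run* from $qn$ if every prefix has effect at least $-n$.

A *one-counter automaton* (OCA) may also have $\varepsilon$-labelled transitions and *zero-tests*. The latter have effect $0$ and can be used in a run only when the counter is $0$.

Nets are *monotone*: a run from $qn$ is also a run from $qn'$ for all $n'\ge n$.

**Definition (Languages, Traces, Ambiguity).** The *language* $L(qn)$ is the set of labels of accepting runs from $qn$. The process is *$k$-ambiguous* if every word labels at most $k$ such runs. It is *finitely ambiguous* if it is $k$-ambiguous for some $k$, and *linearly ambiguous* if every word $w$ labels $O(|w|+1)$ such runs.

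*Language inclusion* asks whether $L(pm)\subseteq L(qn)$, for a process $pm$ of an OCA $\mathcal A$ and a process $qn$ of an OCN $\mathcal B$, with $m,n$ in binary. *Trace inclusion* is the case in which all states are accepting. A *witness* is a word in $L(pm)\setminus L(qn)$.

Restrictions on ambiguity are promises about $qn$. We will describe sets of witnesses using two auxiliary devices.

**Definition (Monitors and Filters).** A *monitor* $\mathcal M$ of dimension $d$ is a nondeterministic finite automaton, possibly with $\varepsilon$-transitions, whose transitions carry *weights* in $\{-1,0,1\}^d$. It has a *target* $b\in\mathbb Z^d$, written in binary. Its language $L(\mathcal M)$ consists of the labels of paths from an initial to a final state whose total weight is $b$.

A *filter* of order $r$ is a function $f(w)=\alpha\,\mu(w)\,\beta$. Here $\mu$ is a morphism from words to $r\times r$ matrices over a fixed finite field, $\alpha$ is a row vector and $\beta$ is a column vector.

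Constants are filters of order $1$. Filters are closed under sums, where orders add, and under pointwise products, where orders multiply.

**Lemma 1.** *Consider monitors $\mathcal M$ of size $N$ and dimension $d\geq 1$.*

1. *Non-emptiness is decidable in nondeterministic space $O(d^2\log N)$.*
2. *Non-emptiness is in NP.*
3. *For fixed $d$, given $\mathcal M$ and a filter $f$, one can decide in polynomial time whether $f(w)\ne0$ for some $w\in L(\mathcal M)$.*

Point 2 is the NP bound for reachability in integer VASS [10]. The other two points are proved in Appendix A.

## 3 Inclusion for $k$-Ambiguous One-Counter Nets

We first show that the left-hand process can be absorbed into a monitor. Some witnesses may be lost, but no small filter can lose all of them.

**Theorem 2.** *Given a process $pm$ of an OCA, a monitor $\mathcal M$ of dimension $d$, and $r\geq1$ in unary, one can construct in logarithmic space a monitor $\mathcal M'$ of dimension $5(d+1)$ such that*

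1. *$L(\mathcal M')\subseteq L(pm)\cap L(\mathcal M)$, and*
2. *every filter of order $r$ that is non-zero on some word of $L(pm)\cap L(\mathcal M)$ is non-zero on some word of $L(\mathcal M')$.*

The proof is in Appendix B. The idea is that if the counter of the OCA has many high peaks, then a rank argument lets us shorten one of them at the expense of the others, keeping the total weight unchanged and the filter non-zero. Hence $O(d)$ high peaks suffice, and then non-negativity of the counter amounts to $O(d)$ linear constraints.

We now turn to the right-hand net $\mathcal B=(Q,\mathit{Act},\delta,F)$.

**Example.** The prefixes of the words $\#a^ib^jc^l$ with $j\le i$ or $l\le i$ are the traces of a $2$-ambiguous process. On reading $\#$, it chooses whether to count down on $b$ or on $c$. No deterministic net has these traces. The cycle it enters on $b^*$ after $\#a^i$ would have non-negative effect. For large $i$, monotonicity would then allow $c^{i+1}$ after more than $i$ letters $b$.

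A $k$-ambiguous process may have many accepting paths on one word, since most of them need not be runs. This can be repaired by tracking the counter up to a threshold. Call a path from $q$ *$H$-plausible* if, when the counter starts at $n$, every negative value is preceded by a value $\ge H$. Every run is $H$-plausible. The next lemma is a quantitative form of a step in [7].

**Lemma 3.** *Fix $k$. There is a bound $H$, polynomial in $|Q|$ and independent of $n$, such that if $qn$ is $k$-ambiguous then every word labels at most $k$ accepting $H$-plausible paths.*

*Proof.* Form the synchronous product of $k+1$ copies of $\mathcal B$, recording in the control which pairs of copies have so far used different transitions. A state is final if all copies accept and all pairs have differed. This is a VASS with $k+1$ counters, unit updates and polynomially many states. No final state is reachable from its initial configuration.

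We use Rackoff's bound [18]: in a VASS of fixed dimension with unit updates, a control-state that is reachable from a configuration is reachable by a run of length polynomial in the number of states, whatever the initial counter-values. Let $H$ be such a bound for the product, valid also after deleting any of its counters.

We claim that if, from some configuration, a path to a final state is $H$-plausible on every counter, then some run reaches a final state. This implies the lemma.

We argue by induction on the number of counters. If no counter ever has a value $\ge H$, then the path is a run. Otherwise, consider the first moment at which one does. Up to this moment the path is a run, and the remainder is $H$-plausible on the other counters. By induction, there is a continuation to a final state that is a run on those counters, and hence there is one of length at most $H$. This continuation cannot make the large counter negative. ∎

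**Theorem 4.** *Fix $k\ge1$. For processes $pm$ of an OCA and $k$-ambiguous processes $qn$ of an OCN, with $m,n$ in binary, trace inclusion is NL-complete and language inclusion is in P.*

*Proof.* Take $H$ from Lemma 3. Let $\mathcal B_H$ be the finite automaton with states $Q\times(\{0,\dots,H-1\}\cup\{\omega\})$ that tracks the counter until it reaches $H$ and from then on stores $\omega$. It starts with $\omega$ if $n\ge H$. Parallel transitions are kept distinct, so its paths from the initial state are in bijection with the $H$-plausible paths. Let $a(w)\le k$ be its number of accepting paths on $w$.

For $0\le j\le k$ we define a monitor $\mathcal M_j$ of dimension $j$. It follows $j$ paths of $\mathcal B_H$ and checks that they are accepting and pairwise different. Coordinate $i$ sums the counter updates of the $i$th path up to a nondeterministically chosen moment, and has target $-n-1$. The monitor $\mathcal M_0$ accepts all words. All these monitors can be built in logarithmic space.

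A path fails to be a run from $qn$ exactly if some prefix has effect $-n-1$. Therefore
$$w\notin L(qn)\iff \text{for some } j\le k,\quad w\in L(\mathcal M_j)\ \text{ and }\ a(w)=j. \tag{1}$$

*Traces.* If all states accept, then $\mathcal B_H$ has at most $k$ paths on every word. A deterministic automaton of polynomial size can maintain the multiset of their end states, and thus test $a(w)=j$. We guess $j$, take the product of this automaton with $\mathcal M_j$, and apply Theorem 2 with $r=1$. By (1), and by considering the constant filter $1$, a witness exists iff the resulting monitor is non-empty for some $j$.

The dimension is bounded by a constant, so non-emptiness is in NL by Lemma 1.1. Since NL is closed under complement, so is inclusion. NL-hardness holds already for deterministic finite systems.

*Languages.* Work modulo a fixed prime larger than $k$. The function $a$ is a filter, given by the matrices that count transitions of $\mathcal B_H$. Hence
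$$f_j(w)=\prod_{0\le i\le k,\ i\ne j}\bigl(a(w)-i\bigr)$$
is a filter of polynomial order, and $f_j(w)\neq 0$ iff $a(w)=j$. For each $j$, apply Theorem 2 to $pm$, $\mathcal M_j$ and the order of $f_j$. By (1), a witness exists iff some $f_j$ is non-zero on a word of the corresponding monitor $\mathcal M_j'$. Lemma 1.3 decides this in polynomial time. ∎

The same proof applies if $\mathcal B$ is a $k$-ambiguous VASS of any fixed dimension with unit updates. One truncates each counter separately, and specifies for each of the $j$ paths which counter is to become negative.

## 4 Inclusion for Finitely Ambiguous One-Counter Nets

The threshold in Lemma 3 grows too quickly with $k$ to give tight bounds when $k$ is not fixed. We replace it by one that does not depend on $k$. Let
$$s=|Q|,\qquad h=n+s,\qquad \Gamma=(2h+2)^s,\qquad H=h+s\Gamma .$$
These numbers have polynomially many bits.

As in [13], a *macrostate* is a set of processes with at most one process per state. Its successor on an action keeps, for each state, the largest value reachable in one step.

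**Definition (Releases and Tails).** Let $w=a_1\cdots a_{|w|}$ and $M_0=\{qn\}$. To obtain $M_t$, take the $a_t$-successor of $M_{t-1}$ and remove every process of the form $rH$. Each removal is a *release* $(t,r)$.

Let $R_t$ be the set of states that have an accepting path on $a_{t+1}\cdots a_{|w|}$. A release $(t,r)$ is *useful* if $r\in R_t$. Its *tails* are the accepting paths from $r$ on that suffix.

For every process that is kept or released, fix a step from the previous macrostate that produces it. Following these steps backwards gives a run from $qn$, which we call its *history*. We have
$$w\in L(qn)\iff M_{|w|}\text{ contains an accepting state, or some tail is a run from value }H. \tag{2}$$
The implication from right to left holds because histories are runs. Conversely, by monotonicity, an accepting run is dominated by the macrostates until its current state is released for the first time. If this happens, its counter is at most $H$, so its remainder is a tail that is a run from value $H$.

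**Lemma 5.** *If $qn$ is $k$-ambiguous, then every word has at most $sk^3$ tails in total. If $qn$ is finitely ambiguous, then every word has at most $s\Gamma(7s)^{6s}$ tails.*

*Proof.* Put $\kappa=\gamma=k$ in the first case, and $\kappa=(7s)^{3s}$, $\gamma=\Gamma$ in the second. We prove the bound $s\gamma\kappa^2$.

*Paths from unbounded states.* Call a state *unbounded* if it is reachable from $qn$ with arbitrarily large values. A run that attains $h$ repeats a state among its first visits to the values $n,\dots,n+s$, so it contains a cycle of positive effect. All states it visits from the moment it attains $h$ are therefore unbounded.

From an unbounded state, a word $v$ labels at most $\kappa$ accepting paths. In the first case this holds because the state can be reached with value at least $|v|$, from which all these paths are runs. In the second case, the same argument shows that the number of paths is bounded. By [21], a finitely ambiguous finite automaton with $N$ states has ambiguity at most $5^{N/2}N^N$. We apply this with $N=3s$, storing the last update in the state to distinguish parallel transitions.

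In particular, every release has at most $\kappa$ tails. It remains to show that there are at most $s\gamma\kappa$ useful releases. The *span* of a useful release $(t,r)$ is the interval $[e,t]$, where $e\geq 1$ is the first time at which its history attains $h$.

*At most $s\kappa$ spans contain a given time $t^*$.* At time $t^*$, the corresponding histories are in unbounded states. Cut off each history before $t^*$ and extend it by a tail. It suffices to see that the resulting accepting paths are different.

Consider distinct releases $(t,r)$ and $(t',r')$ with $t\le t'$. If $t=t'$, then $r\ne r'$. If $t<t'$, then the second history passes through $M_t$, which has no process in state $r$. In both cases the paths are in different states at time $t$.

*At most $\gamma$ spans are pairwise disjoint.* Let $X_t$ be the set of processes in $M_t$ whose history stays below $h$. The *context* $c_t=(X_t,R_t)$ takes at most $\Gamma$ values. Say that a word $v$ *links* $(X,R)$ to $(X',R')$ if

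- every process in $X'$ is reached from one in $X$ by a run on $v$ that stays below $h$, and
- every state in $R$ has a path on $v$ into $R'$.

Links compose, and $a_{t+1}\cdots a_{t'}$ links $c_t$ to $c_{t'}$.

Consider a span $[e,t]$. Among the first visits of its history to the values $h,\dots,h+s\Gamma$, two have the same state and the same context. Repeating the factor between them shows:

$(\star)$ For every $N$, some word links $c_{e-1}$ to $c_t$ and labels a run from a process in $X_{e-1}$ to a state in $R_t$, with final value at least $N$.

Suppose there are $g$ pairwise disjoint spans. From right to left, replace their factors $a_e\cdots a_t$ by words from $(\star)$, each time choosing $N$ larger than both $h$ and the length of the following suffix.

For each $i\le g$, the new word has an accepting run of the following form. By the links, it stays below $h$ until the $i$th factor starts. It then takes the run from $(\star)$. By the links again, it continues along an accepting path, for which its counter is large enough. At the end of the $i$th factor this run is above $h$, while the runs for later factors are still below $h$. So the $g$ runs are different, and $g\le k$ in the first case.

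In the second case, suppose $g>\Gamma$. Then two of the spans have the same context $c_{e-1}$. Repeating the part of $w$ between these two moments gives a chain of links with arbitrarily many factors that satisfy $(\star)$. The construction above then contradicts finite ambiguity.

Finally, a finite family of intervals without $\gamma+1$ pairwise disjoint members can be pierced by $\gamma$ points. Hence there are at most $\gamma s\kappa$ useful releases. ∎

**Theorem 6.** *Language inclusion of an OCA in an OCN is in PSPACE for $k$-ambiguous processes with $k$ given in unary, and in coNEXPTIME for finitely ambiguous processes.*

*Proof.* Let $K$ be the bound from Lemma 5. For $0\le j\le K$ we define a monitor $\mathcal M_j$ of dimension $j$, with target $-H-1$ in every coordinate. Each coordinate will follow one tail. A state consists of

- a macrostate $M$ with values below $H$, and a set $R\subseteq Q$;
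- a family $\mathcal G$ of disjoint non-empty *groups* of coordinates, and a map $\sigma:\mathcal G\to R$;
- a set $S$ of *stopped* coordinates.

Initially $M=\{qn\}$, the set $R$ is arbitrary, and $\mathcal G$ and $S$ are empty. On action $a$ the monitor proceeds as follows.

1. It guesses the next set $R'$, such that $R$ is exactly the set of $a$-predecessors of $R'$.
2. It splits every group $G$ into non-empty parts, one for each $a$-transition from $\sigma(G)$ into $R'$. Each part moves along its transition. Its coordinates outside $S$ receive the effect of that transition as their weight. All other weights are $0$.
3. It updates $M$. For each released state in $R'$, it places there a new group of previously unused coordinates.
4. It may enlarge $S$.

A state is final if $R=F$ and $M$ contains no accepting state.

On a path to a final state, the guessed sets are exactly the $R_t$. The final groups are therefore in bijection with the tails, and every used coordinate holds the effect of a prefix of its tail. If the target is met, then no tail is a run from value $H$, so $w\notin L(qn)$ by (2). Conversely, a word outside $L(qn)$ that has $j$ tails is accepted by $\mathcal M_j$, using one coordinate per tail. Thus $\bigcup_{j\le K}L(\mathcal M_j)$ is the complement of $L(qn)$.

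*Unary $k$.* Here $K$ is polynomial, so $\mathcal M_j$ has exponential size and can be generated in polynomial space. Theorem 2 with $r=1$ and Lemma 1.1 decide whether $L(pm)\cap L(\mathcal M_j)$ is non-empty in nondeterministic polynomial space, recomputing the intermediate monitors on demand.

*Finite ambiguity.* Here $K$ is exponential, and a single state of $\mathcal M_j$ has a description of exponential length. However, each path uses only exponentially many different states.

Indeed, the pair $(\mathcal G,S)$ changes at most $2j$ times, as every change increases $|\mathcal G|$ or $|S|$. While $\mathcal G$ is unchanged, every group has exactly one available transition, so groups in the same state move together. Within such a stretch, $\sigma$ is its initial value followed by some map $Q\to Q$. The path thus visits at most
$$(2j+1)\,s^s\,(H+1)^s\,2^s$$
states. It also uses only exponentially many different transitions. At most $j$ of them change $\mathcal G$, and every other one is determined by its source, action and target.

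To verify non-inclusion, we guess $j$ and an exponentially large part of $\mathcal M_j$, and check that it conforms to the definition. We then apply Theorem 2 with $r=1$ and Lemma 1.2 to this part. This takes nondeterministic exponential time. ∎

For the lower bounds we simulate counter machines, using two known ideas. Runs of the right-hand net detect cheating, as in [13] and in the undecidability proofs for weighted automata [1, 8]. The left-hand counter holds the sum of the simulated counters, a device also used in [7].

**Theorem 7.** *Trace inclusion between OCN, with initial values $0$, is*

1. *PSPACE-hard for $k$-ambiguous processes with $k$ given in unary,*
2. *coNEXPTIME-hard for finitely ambiguous processes, and*
3. *undecidable for linearly ambiguous processes.*

*Proof.* Effects are $0$ unless stated otherwise. A state *ignores* an action if it has a self-loop on it with effect $0$. The actions $\#$ and $\dashv$ mark the start and end of a word.

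For point 1, take $k$ complete deterministic finite automata over $\Sigma$. Emptiness of their intersection is PSPACE-complete [15]. The traces of $\mathcal A$ are the prefixes of $\#\Sigma^*{\dashv}$. The net $\mathcal B$ branches on $\#$ into the $k$ automata, and can move to a sink on $\dashv$ exactly from their rejecting states. It is $k$-ambiguous, and inclusion holds iff the intersection is empty.

*Programs.* For the other two points, take a nondeterministic Turing machine with tape alphabet $\{0,1\}$, blank symbol $0$, and its input built into the control. We keep the scanned symbol in the control and store the two halves of the tape as binary numbers in counters $x_1,x_2$. With an auxiliary counter $y$, a bit $e$ is pushed onto or popped from $x\in\{x_1,x_2\}$ by
$$\begin{aligned}
\text{push:}&\quad(\mathrm{dec}_x\,\mathrm{inc}_y\,\mathrm{inc}_y)^*\ \mathrm{zero}_x\ (\mathrm{dec}_y\,\mathrm{inc}_x)^*\ \mathrm{zero}_y\ \mathrm{inc}_x^{\,e},\\
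\text{pop:}&\quad\mathrm{dec}_x^{\,e}\ (\mathrm{dec}_x\,\mathrm{dec}_x\,\mathrm{inc}_y)^*\ \mathrm{zero}_x\ (\mathrm{dec}_y\,\mathrm{inc}_x)^*\ \mathrm{zero}_y .
\end{aligned}$$
After acceptance we perform $\mathrm{dec}_x^*\,\mathrm{zero}_x$ for $x=x_1$ and $x=x_2$.

This gives a finite automaton for a set $W$ of instruction sequences. In every $u\in W$, the instructions on each counter form a sequence of *blocks* $\mathrm{inc}^i\,\mathrm{dec}^j\,\mathrm{zero}$. Call $i-j$ the *excess* of the block, and call $u$ *correct* if all excesses are $0$. A correct word exists iff the machine accepts. Each machine step uses four zero instructions.

*The left-hand net.* The net $\mathcal A$ reads $\#$, follows the automaton for $W$, and can read $\dashv$ after a word of $W$, whereupon it stops. Increments have effect $1$ and decrements have effect $-1$. If $\#u{\dashv}$ is a trace, then $u\in W$ and its excesses have a non-negative sum. Every correct $u\in W$ gives such a trace.

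*Linear ambiguity.* The net $\mathcal B$ has a state $U$ that ignores all actions, a state $Z$ that ignores all instructions, and a state $C_x$ for each of the three counters. Only $U$ can read $\dashv$. On $\#$, a fresh initial state branches to $Z$ and to all $C_x$.

The state $C_x$ loops on $\mathrm{inc}_x$ with effect $1$ and on $\mathrm{dec}_x$ with effect $-1$, and ignores instructions on other counters. On $\mathrm{zero}_x$, its only transition leads to $U$ and has effect $-1$. Finally, $Z$ has a transition to $C_x$ on $\mathrm{zero}_x$.

At the start of every block, a run enters the corresponding $C_x$ with value $0$. It reaches $U$ iff the excess is positive. Because of $Z$, every witness ends in $\dashv$. So the witnesses are the traces $\#u{\dashv}$ of $\mathcal A$ in which no excess is positive. As the excesses have a non-negative sum, these are exactly the correct words.

There are four runs after $\#$, and each further action adds at most one. This proves point 3.

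*Finite ambiguity.* Now start from a problem in NEXPTIME. For some polynomially bounded $\ell$, if a correct word exists then there is one with fewer than $2^\ell$ zero instructions. Replace $\mathrm{zero}_x$ by actions $\mathrm{zero}_{x,i}$ for $1\le i\le\ell$, treated alike by all states defined so far. Remove the transitions from $Z$ to $C_x$, and add states $G_i,E_i$ for $1\le i\le \ell$ with the following transitions.

- On $\#$, the initial state also branches to every $G_i$.
- Both $G_i$ and $E_i$ ignore increments, decrements, and all $\mathrm{zero}_{x,j}$ with $j<i$.
- On $\mathrm{zero}_{x,i}$, the state $G_i$ branches to $C_x$, to $E_i$, and to all $G_j$ with $j<i$. The state $E_i$ moves to $U$.

By induction, until $U$ is reached, exactly one of $G_i$ and $E_i$ is occupied. It is $E_i$ iff index $i$ has occurred and no larger index has occurred since. So if some index is repeated without a larger one in between, then $U$ is reached. Otherwise every zero instruction starts a run in the corresponding $C_x$, as before. Every witness therefore gives a correct word.

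Conversely, the ruler sequence $1,2,1,3,1,2,1,\dots$ of length $2^\ell-1$ has no such repetition. A correct word with fewer than $2^\ell$ zero instructions, indexed by this sequence, gives a witness.

Apart from self-loops, $\mathcal B$ is now acyclic, and a state with a self-loop on an action has no other transition on that action. A run on a given word is thus determined by its sequence of non-loop transitions. There are finitely many such sequences, so the initial process is finitely ambiguous. This proves point 2. ∎

## 5 Conclusion

The NL bound for trace inclusion in one-counter nets holds under any constant bound on the number of runs. With accepting states, constant ambiguity gives polynomial time, as it does for finite automata. In particular, equivalence of $k$-ambiguous OCN is in P for every fixed $k$. For finite ambiguity, inclusion is coNEXPTIME-complete, and for linear ambiguity it is undecidable.

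We have not located language inclusion for fixed $k$ exactly between NL and P. An NL bound would also apply to universality of unambiguous finite automata, for which the question is listed as open in [6]. We also leave open the case of nets whose ambiguity is unbounded but sublinear.

## A Checking Emptiness of Monitors

We write $\|\cdot\|$ for the maximum norm. Both appendices use the following observation. Given an automaton with $N$ states and a filter $f$ of order $r$, define $\hat f$ on sequences $\pi$ of transitions by
$$\hat f(\pi)=\begin{cases}f(\text{label of }\pi)&\text{if $\pi$ is a path from the initial to a final state,}\\0&\text{otherwise.}\end{cases} \tag{3}$$
Here we assume a single initial state, which $\varepsilon$-transitions allow. Then $\hat f$ is a filter of order $Nr$: a transition from $u$ to $v$ with label $a$ is assigned the tensor product of the matrix unit at $(u,v)$ with $\mu(a)$.

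*Proof of Lemma 1.1.* We use the standard decomposition into cycles; compare [14]. On an accepting path of weight $b$, mark one visit to each visited state. Remove simple cycles from the stretches between marks for as long as possible. This leaves a path of length $O(N^2)$ that visits the same states.

Let $V\subseteq[-N,N]^d$ be the set of weights of the removed cycles. Among all vectors in $\mathbb N^V$ of multiplicities that yield the removed weight, let $x$ be the lexicographically least.

By Cramer's rule, any $d+1$ elements of $V$ have a non-trivial integer linear dependency $z$ with $\|z\|\le(dN)^d$. If their multiplicities were all at least $(dN)^d$, then $x+z$ and $x-z$ would both be admissible, and one of them is smaller than $x$. So at most $d$ multiplicities are this large.

Insert the cycles for all other multiplicities into the path. We obtain a path of length $N^{O(d)}$ with some weight $u$, and at most $d$ simple cycles on states of this path with weights $v_i$, such that
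$$u+\textstyle\sum_i x_iv_i=b\quad\text{has a solution with all }x_i\in\mathbb N. \tag{4}$$
Conversely, any such path and cycles prove non-emptiness. They can be guessed step by step in space $O(d^2\log N)$, retaining only their weights and one state of each cycle.

To check (4), we may assume $b\ge0$, by changing the signs of coordinates. Start with the carry $c=u$. In round $t=0,1,\dots$, guess the $t$th bits $x_i[t]$ and read the vector $b[t]$ of $t$th bits of $b$. Check that $c+\sum_i x_i[t]v_i-b[t]$ is even in every coordinate, and let half of it be the new carry. Accept if all bits of $b$ have been read and $c=0$. After $t$ rounds,
$$u+\textstyle\sum_i(x_i\bmod 2^t)\,v_i-(b\bmod 2^t)=2^tc,$$
which proves correctness. The carry stays bounded by $N^{O(d)}$. ∎

*Proof of Lemma 1.3.* We use the necklace theorem [3]: a word with $t$ types of letters can be cut in at most $t$ places, and the pieces shared between two parties, so that for each type their shares differ by at most one. (The usual statement has even counts and equal shares. For an odd count, disregard one letter.) Halving tuples of words in this way is an idea from the grammars for the word problem of $\mathbb Z^d$ in [9, 11].

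By (3), it suffices to decide whether a filter $\alpha\mu(\cdot)\beta$, of polynomial order $r$, is non-zero on some sequence of transitions of weight $b$. Let $t=3^d+1$ and $\ell=t+2$. For $x\in\mathbb Z^d$ define
$$V(x)=\operatorname{span}\{\mu(\pi_1)\otimes\dots\otimes\mu(\pi_\ell)\ :\ \pi_1\cdots\pi_\ell\text{ has weight }x\}.$$
The answer is positive iff the linear map $A_1\otimes\dots\otimes A_\ell\mapsto\alpha A_1\cdots A_\ell\beta$ is non-zero on $V(b)$. So it suffices to compute a basis of $V(b)$.

Write an $\ell$-tuple of weight $x$ as one word with $\ell-1$ separators. Apply the necklace theorem, taking as types the $3^d$ weights and the separator. After merging adjacent pieces with the same owner, each party has at most $t/2+1$ pieces and at most $\ell/2$ separators. Cutting at the separators leaves each party with at most $\ell$ words, which we pad with empty words to an $\ell$-tuple.

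The weights $y,z$ of these two tuples satisfy $y+z=x$ and $\|y-z\|\le3^d$. Their total lengths also differ by at most $3^d$. Hence both are strictly shorter than the original tuple if that one has total length greater than $3^d$.

The original tuple is recovered by a *pattern*, which arranges the $2\ell$ components into $\ell$ lists and concatenates each list. There are constantly many patterns. Each induces a bilinear map on tensors, computable in polynomial time, that sends $V(y)\times V(z)$ into $V(y+z)$.

Now let
$$X=\{x\in\mathbb Z^d:\ \|x-b/2^i\|\le3^d\text{ for some }i\ge0\}.$$
This set contains $b$ and has $O(\log(\|b\|+2))$ elements. If $x\in X$, then the weights $y,z$ above are within $3^d/2$ of $x/2$, so they also belong to $X$.

For each $x\in X$, start with the span given by the tuples of weight $x$ and total length at most $3^d$. Repeatedly apply all patterns to pairs of basis vectors for weights $y,z\in X$ with $y+z\in X$, and add the results to the space for $y+z$. The computed spaces remain inside the $V(x)$. When they stabilize they equal the $V(x)$, by induction on the length of tuples. Their total dimension is at most $|X|\,r^{2\ell}$, so this takes polynomial time. ∎

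## B Proof of Theorem 2

Let $e=d+1$, and let $\mathcal P$ be the product of the OCA with $\mathcal M$. We add a new initial state with an $\varepsilon$-loop of effect $1$. This loop has weight $1$ in a new coordinate, whose target is $m$. We also add a new final state, entered from the accepting pairs, with an $\varepsilon$-loop of effect $-1$. Then $L(pm)\cap L(\mathcal M)$ is the set of labels of those runs of $\mathcal P$ from the initial to the final state that start and end with counter $0$ and have weight $(b,m)$.

Let $\rho$ be $r$ times the number of states of $\mathcal P$, and put
$$c=4e,\qquad D=4e\rho^4 .$$
Fix a filter $f$ of order $r$, and let $\hat f$ be the filter of order $\rho$ given by (3), with morphism $\mu$.

A sequence of transitions is *balanced* if its effect is $0$ and no prefix has negative effect. Its *height* is the largest effect of a prefix. A *solution* is a balanced sequence $\pi$ of weight $(b,m)$ with $\hat f(\pi)\ne0$, in which zero-tests occur only after prefixes of effect $0$. A solution exists iff $f$ is non-zero on some word of $L(pm)\cap L(\mathcal M)$.

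An *arch* is a factor consisting of an increment, a balanced sequence and a decrement. Any two arches are nested or disjoint. An arch of height $i>1$ contains one of height $i-1$, and its proper sub-arches all have height below $i$. Let $\nu(\pi)$ be the number of arches of height exactly $D$ in $\pi$.

The next lemma combines hill-cutting with linear algebra, as is also done in [16]. Here several hills have to be changed at once, in order to preserve the weight.

**Lemma 8.** *If there is a solution, then there is one with $\nu(\pi)<c$.*

*Proof.* Take a solution $\pi$ with $\nu(\pi)$ minimal, and suppose $\nu(\pi)\ge c$. A *hill* is an arch that is maximal among the arches with $\nu=1$. There are $\nu(\pi)$ hills, and they are pairwise disjoint. An arch that properly contains a hill contains at least two hills.

Choose $c$ hills. Consider the tuples $(y_1,\dots,y_c)$ of balanced sequences without zero-tests such that all $\nu(y_i)\le1$ and replacing the chosen hills by the $y_i$ gives a solution. The hills themselves form such a tuple. Choose one for which $(|y_1|,\dots,|y_c|)$ is lexicographically least, and let $\pi'$ be the resulting solution.

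*Every $y_i$ has $\nu(y_i)=1$.* Suppose that $g\ge1$ of them have $\nu=0$. An arch of height $D$ in $\pi'$ either lies within some $y_i$ or an untouched hill, or it comes from an arch of $\pi$ that contained at least two hills. In the latter case, all those hills have been replaced by sequences with $\nu=0$. Arches of equal height are disjoint, so there are at most $g/2$ of the latter kind. Thus $\nu(\pi')\le\nu(\pi)-g+g/2$, which contradicts minimality.

*Each $y=y_i$ has $D$ interchangeable factors.* We construct factorizations $y=P_jS_jT_j$ for $1\le j\le D$ such that

- $|S_1|>\dots>|S_D|$,
- the weights of $S_j$ and $S_1$ differ by at most $D^2$ in norm, and
- every $P_jS_{j'}T_j$ is balanced, contains no zero-test, and has $\nu\le1$.

Let $z$ be the arch of height $D$ in $y$. If $|z|\le D^2$, take nested arches $z=S_1,S_2,\dots,S_D$ of heights $D,D-1,\dots,1$. If $|z|>D^2$, then the prefixes of $z$ of lengths $1,\dots,D^2$ have effects in $\{1,\dots,D\}$, so $D$ of them have equal effect. In this case, let the $S_j$ be the corresponding suffixes of $z$.

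The first two properties are immediate. For the third, observe that in both cases $P_jS_{j'}T_j$ arises by replacing $z$, or a sub-arch of $z$, by an arch $z'$ of height at most $D$ made of transitions from $z$. Arches that are disjoint from $z'$, or properly inside it, have height below $D$. The remaining arches form a chain, so at most one of them has height $D$.

*An exchange shortens the tuple.* Write $P_{i,j},S_{i,j},T_{i,j}$ for the factors of $y_i$. For $\tau,\sigma\in\{1,\dots,D\}^c$, obtain $\pi_{\tau\sigma}$ from $\pi'$ by replacing each $y_i$ with
$$P_{i,\tau_i}\,S_{i,\sigma_i}\,T_{i,\tau_i}.$$
Let $W(\sigma)$ be the total weight of $S_{1,\sigma_1},\dots,S_{c,\sigma_c}$. Then $\pi_{\tau\sigma}$ has weight $(b,m)-W(\tau)+W(\sigma)$. The function $W$ takes at most $(2cD^2+1)^e$ values, so it is constant on a set $I$ with
$$|I|\ \ge\ \frac{D^{4e}}{(12eD^2)^e}\ =\ \Bigl(\frac{D^2}{12e}\Bigr)^e\ >\ \rho^{8e}\ =\ \rho^{2c}.$$

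Order $I$ lexicographically, and consider the matrix $\bigl(\hat f(\pi_{\tau\sigma})\bigr)_{\tau,\sigma\in I}$. For fixed $\tau$, its entries are a linear function of $\mu(S_{1,\sigma_1})\otimes\dots\otimes\mu(S_{c,\sigma_c})$. Its rank is therefore at most $\rho^{2c}<|I|$. Its diagonal entries all equal $\hat f(\pi')\ne0$, so it cannot be triangular.

Hence $\hat f(\pi_{\tau\sigma})\ne0$ for some $\tau<\sigma$ in $I$, and this $\pi_{\tau\sigma}$ is a solution. At the first index $i$ with $\tau_i\ne\sigma_i$ it shortens $y_i$, and it leaves $y_1,\dots,y_{i-1}$ unchanged. This contradicts the choice of the tuple. ∎

It remains to construct $\mathcal M'$. It simulates a path of $\mathcal P$ from the initial to the final state, with the same labels and weights. It treats the counter as the sum of two parts, both initially $0$. The *small* part ranges over $\{0,\dots,D-1\}$ and is kept in the state. The *large* part is checked by $c$ extra coordinates, each with target $0$.

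The simulation has $c$ rounds. Round $i$ consists of three phases, each of which may be empty.

1. *Rising.* Transitions other than zero-tests are simulated on the small part. Any increment may instead be charged to the large part.
2. *Falling.* As before, except that decrements, rather than increments, may be charged to the large part.
3. *Closing.* The monitor commits to one of two options. Either it repeats an $\varepsilon$-loop that decrements extra coordinate $i$, or it simulates $\mathcal P$ on the small part alone, allowing zero-tests when that part is $0$.

Every effect charged to the large part in round $i$ is added to the extra coordinates $i,\dots,c$. The monitor has dimension $e+c=5(d+1)$. It can be built in logarithmic space, and it depends on $f$ only through $r$.

Suppose that a path of $\mathcal M'$ to a final state meets the target. Then the large part is non-negative at the end of every round, and it is $0$ there if the second option was taken. Within a round it first rises and then falls, so it is never negative. The simulated path is therefore a run of $\mathcal P$ with valid zero-tests, and its label belongs to $L(pm)\cap L(\mathcal M)$. This proves point 1.

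For point 2, take a solution with $\nu(\pi)<c$, as provided by Lemma 8. Charge the first and last transition of every arch of height at least $D$ to the large part. The small part then counts the currently open arches of height below $D$, so it is at most $D-1$.

Among the charged transitions, an increment is directly followed by a decrement exactly when the two enclose an arch of height $D$. So they fit into $\nu(\pi)\le c-1$ rounds. We reserve the first round for the stretch before any charged transition. A zero-test occurs only when both parts are $0$, so it lies in that first stretch or in one that follows the last charged decrement of a round. These stretches can be simulated in closing phases.

Thus $\mathcal M'$ accepts the label of $\pi$, on which $f$ is non-zero. ∎
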